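# Integrable superfluid vortex dipoles on surfaces without axial symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that a vortex dipole can be completely integrable on a compact surface with no continuous symmetry. The surfaces form a three-parameter family, which includes convex shapes whose metric agrees with that of any triaxial ellipsoid to first order in the deformation. We find the second conserved quantity, reduce the generic motion to genus-two quadratures, and determine the nonlinear stability of all stationary and mirror-symmetric dipoles. These results hold at every vortex separation. The new conserved quantity is a chordal distance measured on an auxiliary sphere. Among smooth compact surfaces without holes, only this family conserves a chordal distance on any auxiliary surface in three-dimensional space. The physical chordal distance is conserved only on a sphere, which proves a conjecture of Caracanhas, Massignan, and Fetter.

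## I. Introduction

In a thin superfluid film at low temperature, quantized vortices behave as the point vortices of an ideal fluid. On a curved film, each vortex responds both to the other vortices and to the shape of the surface [1–3]. The creation of ultracold atomic bubbles [4] has made closed films experimentally relevant. Such a film carries no net vortex charge, so its elementary vortex state is a dipole.

A dipole on a sphere moves rigidly at fixed chordal distance [5]. Caracanhas, Massignan, and Fetter [6] treated general surfaces of revolution without holes. There the dipole conserves its energy and one angular momentum, and is therefore integrable. On a sphere they found that the conformal scale factors cancel from the energy, leaving a function of the chordal distance alone. They conjectured that this happens for no other shape.

Much less is known without axial symmetry. Boatto and Koiller [7,8] posed the problem of finding the surfaces on which a dipole is integrable. For a triaxial ellipsoid there are numerical studies [9] and a linear stability analysis of the dipoles on its axes [10], later extended to other surfaces [11]. A very small dipole follows a geodesic [7,12–14], and Bartsch and Pistoia [15] recently constructed small periodic dipoles near nondegenerate closed geodesics. To our knowledge, every compact surface previously known to have an integrable dipole has a continuous symmetry.

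Here we give an integrable family with no such symmetry. Section II introduces the surfaces and compares them with ellipsoids. Section III derives the second conserved quantity. Its algebraic structure is that of Sklyanin's classical spin chain with two sites [16,17]; the new point is that vortex hydrodynamics realizes this structure exactly. Section IV solves the equations of motion, and Sec. V treats special orbits and their stability. Section VI proves a converse result and the conjecture of Ref. [6]. Section VII contains the conclusions.

## II. Compact surfaces without axial symmetry

By the uniformization theorem, every smooth compact surface without holes is conformal to the unit sphere. We label its points by a unit vector $\mathbf s$, or by the stereographic coordinate $z=\tan(\theta/2)e^{i\phi}$. The metric is

$$
dl^2=\frac{|d\mathbf s|^2}{w(\mathbf s)}=\lambda^2|dz|^2,\qquad 
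\lambda=\frac{\lambda_0}{\sqrt w},\qquad \lambda_0=\frac{2}{1+|z|^2},
\tag{1}
$$

where $w$ is a positive function. We denote by $S_A$ the surface for which $w$ is a quadratic form,

$$
w=\mathbf s\cdot A\mathbf s,\qquad A=\operatorname{diag}(a_1,a_2,a_3),\qquad a_i>0 .
\tag{2}
$$

Equal $a_i$ give a round sphere. Through Sec. V we assume $a_1<a_2<a_3$, although the conservation law of Sec. III holds for all positive $A$. The indices $(i,j,k)$ denote a cyclic permutation of $(1,2,3)$.

The Gaussian curvature is $K=w(1+\frac12\nabla^2\ln w)$, with derivatives taken on the unit sphere. Since $\nabla^2w=2\operatorname{tr}A-6w$ and $|\nabla w|^2=4(\mathbf s\cdot A^2\mathbf s-w^2)$, we obtain

$$
K=\operatorname{tr}A-2\,\boldsymbol\xi\cdot A\boldsymbol\xi,\qquad 
\boldsymbol\xi=\frac{A^{1/2}\mathbf s}{\sqrt w}.
\tag{3}
$$

The map $\mathbf s\mapsto\boldsymbol\xi$ is a diffeomorphism onto an auxiliary unit sphere. Hence $K$ has exactly six critical points, at the ends of the three axes.

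A continuous isometry would have to fix all six points. Its generator would be a holomorphic vector field on the sphere, and a nonzero field of this kind has at most two zeros. *Thus $S_A$ has no continuous symmetry, even intrinsically.* The critical values $K_i=a_j+a_k-a_i$ determine the $a_i$, so different triples give different surfaces.

If $a_3<a_1+a_2$, the curvature is everywhere positive. By the solution of Weyl's problem [18], every smooth metric of positive curvature on the sphere is the metric of a smooth convex surface in $\mathbb R^3$. In this range, $S_A$ is therefore an ordinary convex shell.

To compare it with an ellipsoid, define

$$
L=w^{-1/2},\qquad \mathbf x=L\mathbf s .
\tag{4}
$$

The point $\mathbf x$ lies on the ellipsoid $\mathbf x\cdot A\mathbf x=1$, with semiaxes $a_i^{-1/2}$, and $L$ is its distance from the center. Equation (1) becomes

$$
dl^2=|d\mathbf x|^2-dL^2 .
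\tag{5}
$$

Let $\gamma$ be the angle between $\mathbf s$ and the normal $A\mathbf s$ to the ellipsoid. Then $|dL|=|\mathbf s\cdot d\mathbf x|\le|d\mathbf x|\sin\gamma$, and $\cos^2\gamma=w^2/(\mathbf s\cdot A^2\mathbf s)$. The matrix $(A-a_1)(a_3-A)$ is nonnegative, so that

$$
\mathbf s\cdot A^2\mathbf s\le(a_1+a_3)w-a_1a_3\le\frac{(a_1+a_3)^2w^2}{4a_1a_3}.
$$

It follows that

$$
\frac{2\sqrt{a_1a_3}}{a_1+a_3}\le\frac{dl}{|d\mathbf x|}\le1 .
\tag{6}
$$

The two metrics differ only at second order in the deformation. For example, if the longest and shortest axes have ratio $6/5$, corresponding lengths agree to one part in 61.

## III. Vortex dynamics and a second conserved quantity

Consider vortices of charge $\pm1$ in a uniform film with number density $n$ and atomic mass $M$. For any metric (1), the energy (up to a constant) and the equations of motion are [1,6,7]

$$
E=\frac{\pi\hbar^2n}{M}\ln Q,\qquad 
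\dot{\mathbf r}_\pm=\mp\frac{\hbar}{2M}\,\hat{\mathbf n}_\pm\times\nabla_\pm\ln Q,
\tag{7}
$$

where $\hat{\mathbf n}$ is the unit normal, the gradient is taken on the physical surface, and

$$
Q=|z_+-z_-|^2\lambda_+\lambda_-=\frac{|\mathbf s_+-\mathbf s_-|^2}{\sqrt{w_+w_-}} .
\tag{8}
$$

This is a Hamiltonian system with two degrees of freedom. Conservation of $Q$ prevents collisions, so solutions exist for all time. We set $\hbar/2M=1$; physical frequencies are $\hbar/2M$ times those given below.

It is convenient to describe the dipole by the two vectors

$$
\mathbf e=\frac{\mathbf s_+-\mathbf s_-}{1-\mathbf s_+\cdot\mathbf s_-},\qquad 
\mathbf b=\frac{\mathbf s_+\times\mathbf s_-}{1-\mathbf s_+\cdot\mathbf s_-}.
\tag{9}
$$

Expanding the vector products gives

$$
\mathbf e\cdot\mathbf b=0,\qquad e^2=1+b^2,
\tag{10}
$$

$$
\mathbf e=\pm\mathbf s_\pm-\mathbf b\times\mathbf s_\pm,\qquad 
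\mathbf s_\pm=\frac{\mathbf b\times\mathbf e\pm\mathbf e}{e^2}.
\tag{11}
$$

The last formula makes the correspondence between dipoles and pairs $(\mathbf e,\mathbf b)$ satisfying Eq. (10) one-to-one.

In terms of gradients on the unit sphere, Eq. (7) reads $\dot{\mathbf s}_\pm=\mp w_\pm\,\mathbf s_\pm\times\nabla_\pm\ln Q$. On $S_A$ this gives

$$
\dot{\mathbf s}_\pm=w_\pm\mathbf b\pm\mathbf s_\pm\times A\mathbf s_\pm .
\tag{12}
$$

The first term is the flow of the other vortex, and the second comes from the scale factor. For either vortex, Eq. (12) implies $\dot w=2w\,\mathbf b\cdot A\mathbf s$. Therefore

$$
\dot{\mathbf x}=L\left[w\mathbf b-(\mathbf b\cdot A\mathbf s)\mathbf s\pm\mathbf s\times A\mathbf s\right]
=(\pm\mathbf s-\mathbf b\times\mathbf s)\times A\mathbf x .
$$

By Eq. (11), both vortices obey the same equations,

$$
\dot{\mathbf x}_\pm=\mathbf e\times A\mathbf x_\pm,\qquad 
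\dot L_\pm=-\mathbf b\cdot A\mathbf x_\pm .
\tag{13}
$$

The time derivative of $\mathbf x_+\cdot A\mathbf x_-$ is then

$$
(\mathbf e\times A\mathbf x_+)\cdot A\mathbf x_-+(\mathbf e\times A\mathbf x_-)\cdot A\mathbf x_+=0 .
$$

*Every dipole on $S_A$ therefore conserves*

$$
I=\frac{\mathbf s_+\cdot A\mathbf s_-}{\sqrt{(\mathbf s_+\cdot A\mathbf s_+)(\mathbf s_-\cdot A\mathbf s_-)}}
=1-\tfrac12|\boldsymbol\xi_+-\boldsymbol\xi_-|^2 .
\tag{14}
$$

The images of the two vortices on the auxiliary sphere keep a fixed chordal distance.

To show that $I$ is independent of the energy, set $q=Q/2=L_+L_--\mathbf x_+\cdot\mathbf x_-$ and introduce the equivalent constants

$$
\alpha=\frac{1-I}{q}>0,\qquad \beta=\frac{1+I}{q}\ge0,\qquad Q=\frac4{\alpha+\beta}.
\tag{15}
$$

The $2\times2$ minors of the four-component vectors $X_\pm=(L_\pm,\mathbf x_\pm)$ are

$$
q\mathbf e=L_-\mathbf x_+-L_+\mathbf x_-,\qquad q\mathbf b=\mathbf x_+\times\mathbf x_- .
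\tag{16}
$$

For a real parameter $\mu$, define the bilinear form $B_\mu(X,X')=\mu LL'+\mathbf x\cdot(A-\mu)\mathbf x'$. It satisfies

$$
B_\mu(X_\pm,X_\pm)=1,\qquad B_\mu(X_+,X_-)=I+\mu q .
\tag{17}
$$

The Gram determinant of $X_\pm$ is thus $1-(I+\mu q)^2=q^2(\alpha-\mu)(\mu+\beta)$. The Cauchy–Binet formula expresses the same determinant through the minors (16), giving

$$
\mu\,\mathbf e\cdot(A-\mu)\mathbf e+U(\mu)=(\alpha-\mu)(\mu+\beta),
\tag{18}
$$

where

$$
U(\mu)=\sum_i b_i^2(a_j-\mu)(a_k-\mu).
\tag{19}
$$

Comparison of coefficients yields

$$
\alpha\beta=U(0),\qquad 
\alpha-\beta=\mathbf e\cdot A\mathbf e+\mathbf b\cdot A\mathbf b-b^2\operatorname{tr}A .
\tag{20}
$$

The first quantity has a nonzero gradient when $\mathbf b\ne0$. Rotating $\mathbf e$ about a fixed generic $\mathbf b$ preserves it but changes the second. The two constants are thus independent at some point, and by analyticity on an open dense set. Since one of $Q$ and $I$ is equivalent to the Hamiltonian, *the dipole on $S_A$ is completely integrable in the sense of Liouville.*

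This result has two connections with known integrable systems, neither of which is needed below. First, the area form gives the Poisson brackets $\{x_i,x_j\}=a_kLx_k$ and $\{L,x_i\}=(a_j-a_k)x_jx_k$. These are Sklyanin's quadratic brackets [16], and $q$ and $I$ correspond to the integrals of the two-site XYZ chain [17]. Second, the geodesics of $S_A$ are the zero-energy orbits on a sphere in the potential $-1/w$, an integrable problem studied by Braden [19]. That problem describes only the limit of vanishing dipole size.

## IV. Solution of the dynamical equations

### A. Range of the conserved quantities

At $\mu=\alpha$, all the products in Eq. (17) equal one. Hence

$$
\alpha(L_+-L_-)^2+(\mathbf x_+-\mathbf x_-)\cdot(A-\alpha)(\mathbf x_+-\mathbf x_-)=0 .
\tag{21}
$$

This is impossible for $\alpha<a_1$. For $\alpha=a_1$ it forces the vortices to be mirror images in the plane $s_1=0$.

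For $\alpha\ge a_3$, consider the Euclidean four-vectors $(1,(\alpha-A)^{1/2}\mathbf x_\pm)$. By Eq. (17) they have lengths $\sqrt\alpha\,L_\pm$ and scalar product $\alpha L_+L_-$. They are therefore parallel, and hence equal. This is impossible for $\alpha>a_3$, and for $\alpha=a_3$ it forces mirror symmetry in the plane $s_3=0$. Thus

$$
a_1\le\alpha\le a_3,\qquad\beta\ge0 .
\tag{22}
$$

By Eq. (20), $\beta=0$ means $\mathbf b=0$, so that the vortices are antipodal. Section V treats these three boundary cases.

### B. Separation of variables

We differentiate Eq. (16) using Eq. (13). For the second formula we use $N\mathbf x\times\mathbf x'+\mathbf x\times N\mathbf x'=-N^{T}(\mathbf x\times\mathbf x')$, valid for any traceless matrix $N$. The result is

$$
\dot{\mathbf e}=\mathbf e\times A\mathbf e+\mathbf b\times A\mathbf b,\qquad 
\dot{\mathbf b}=A(\mathbf e\times\mathbf b).
\tag{23}
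$$

These are equations of the type governing Manakov's four-dimensional top [20], here with Lorentzian signature. They separate in the sphero-conical coordinates of $\mathbf b$, as in Neumann's classical problem [21].

For $\mathbf b\neq0$, write

$$
U(\mu)=b^2(\mu-\mu_1)(\mu-\mu_2),\qquad a_1\le\mu_1\le a_2\le\mu_2\le a_3 .
\tag{24}
$$

The ordering follows from the signs of $U(a_i)$. Define

$$
y_1=(\mu_1-\mu_2)\dot\mu_1,\qquad y_2=(\mu_2-\mu_1)\dot\mu_2,\qquad P(\mu)=\det(A-\mu).
$$

Suppose first that no component of $\mathbf b$ vanishes, so that the inequalities in Eq. (24) are strict. For either root $\mu_l$, put $\mathbf m=(A-\mu_l)^{-1}\mathbf b$ and $\tau=\mathbf m\cdot(\mathbf e\times\mathbf b)$. The condition $U(\mu_l)=0$ says that $\mathbf m\cdot\mathbf b=0$.

Differentiate $U$ in time at fixed $\mu$, and then set $\mu=\mu_l$. Since $A\mathbf m=\mathbf b+\mu_l\mathbf m$, Eq. (23) gives

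$$
-b^2y_l=2P(\mu_l)\,\mathbf m\cdot A(\mathbf e\times\mathbf b)=2\mu_lP(\mu_l)\,\tau .
\tag{25}
$$

With respect to the form $A-\mu_l$, the products of $\mathbf m$ with $\mathbf m$, $\mathbf e$, and $\mathbf b$ are $0$, $0$, and $b^2$. The Gram determinant of these three vectors is therefore

$$
P(\mu_l)\,\tau^2=-b^4\,\mathbf e\cdot(A-\mu_l)\mathbf e
=b^4\,\frac{(\mu_l-\alpha)(\mu_l+\beta)}{\mu_l},
\tag{26}
$$

where the last step uses Eq. (18). Eliminating $\tau$ separates the variables:

$$
y_l^2=R(\mu_l),\qquad 
R(\mu)=4\mu(\mu+\beta)(\mu-\alpha)\prod_{i=1}^3(a_i-\mu).
\tag{27}
$$

Because $P(\mu_1)<0<P(\mu_2)$, this equation also implies $\mu_1\le\alpha\le\mu_2$. By continuity, the inequality holds for all $\mathbf b\ne0$, and Eq. (27) holds wherever $\mu_1\ne\mu_2$.

### C. General asymmetric dipole

Let $\beta>0$ and let $\alpha$ differ from all $a_i$. Then $R$ has six simple zeros, and the two roots stay in the disjoint intervals

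$$
\mu_1\in J_1=[a_1,\min(\alpha,a_2)],\qquad \mu_2\in J_2=[\max(\alpha,a_2),a_3].
\tag{28}
$$

Introduce a new time through $d\sigma=dt/(\mu_2-\mu_1)$. We have

$$
\frac{d\mu_l}{d\sigma}=(-1)^ly_l,\qquad \frac{dy_l}{d\sigma}=\frac{(-1)^l}{2}R'(\mu_l).
\tag{29}
$$

The second equation follows by differentiating Eq. (27) where $y_l\ne0$. This set is dense in phase space by Eq. (25), so the equation also holds at turning points.

Each $\mu_l$ therefore oscillates across its whole interval, with period

$$
T_l=2\int_{J_l}\frac{d\mu}{\sqrt{R(\mu)}}
\tag{30}
$$

in the time $\sigma$. In physical time the solution is given by Abel's quadratures on the genus-two curve $y^2=R(\mu)$,

$$
\frac{d\mu_1}{y_1}+\frac{d\mu_2}{y_2}=0,\qquad 
\frac{\mu_1\,d\mu_1}{y_1}+\frac{\mu_2\,d\mu_2}{y_2}=dt .
\tag{31}
$$

Recovering the vortices requires no further integration. Evaluating Eq. (24) at $\mu=0$ and $\mu=a_i$, and using Eq. (23), we find

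$$
b_i^2=\frac{\alpha\beta}{\mu_1\mu_2}\,
\frac{(a_i-\mu_1)(a_i-\mu_2)}{(a_i-a_j)(a_i-a_k)},\qquad 
\mathbf e=\frac{\mathbf b\times A^{-1}\dot{\mathbf b}}{b^2}.
\tag{32}
$$

The signs of the $b_i$ follow from the initial data, and $b_i$ changes sign whenever a root reaches $a_i$. Equation (11) then gives both vortex positions. The orbit closes exactly when $T_1/T_2$ is rational, and is otherwise quasiperiodic.

For the remaining value $\alpha=a_2$, the polynomial $R$ has a double zero and the quadratures become elliptic.

## V. Symmetric dipoles and their stability

### A. Antipodal and stationary dipoles

For $\mathbf b=0$, we have $\mathbf s_\pm=\pm\mathbf e$ and $\dot{\mathbf e}=\mathbf e\times A\mathbf e$. Antipodal vortices remain antipodal, as they do on an ellipsoid [10]. On $S_A$ they obey exactly Euler's equations for a free rigid body, with $\alpha=\mathbf e\cdot A\mathbf e$.

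A stationary dipole requires $\mathbf e\times\mathbf b=0$, and Eq. (10) then gives $\mathbf b=0$. In addition, $\mathbf e$ must be an eigenvector of $A$. There are therefore exactly six stationary dipoles, $\mathbf e=\pm\hat{\mathbf u}_i$, where $\hat{\mathbf u}_i$ is the unit vector along the $i$th axis.

Linearization about $\hat{\mathbf u}_i$ gives $\delta\dot{\mathbf e}=\hat{\mathbf u}_i\times(A-a_i)\delta\mathbf e$ and $\delta\dot{\mathbf b}=A(\hat{\mathbf u}_i\times\delta\mathbf b)$. The two squared frequencies are

$$
\omega_e^2=(a_j-a_i)(a_k-a_i),\qquad \omega_b^2=a_ja_k .
\tag{33}
$$

The dipole on the middle axis has $\omega_e^2<0$ and is unstable.

### B. Dipole symmetric about a principal plane

If the vortices are mirror images in the plane $s_i=0$, then $b_i=0$ and $\mathbf e=\pm\sqrt{1+b^2}\,\hat{\mathbf u}_i$. Equation (23) preserves these conditions. Equation (18) gives

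$$
\alpha=a_i,\qquad \beta=a_kb_j^2+a_jb_k^2 .
\tag{34}
$$

For $\beta>0$, set $b_j=\sqrt{\beta/a_k}\cos\psi$ and $b_k=\sqrt{\beta/a_j}\sin\psi$. Then $\dot\psi=\pm\sqrt{a_ja_k(1+b^2)}$. Each $\beta>0$ thus gives two closed orbits, one for each orientation, with period

$$
T=\int_0^{2\pi}\frac{d\psi}{\sqrt{a_j(a_k+\beta)\cos^2\psi+a_k(a_j+\beta)\sin^2\psi}} .
\tag{35}
$$

As a check, take the unit sphere with vortices at polar angles $\theta$ and $\pi-\theta$. Here $\beta=\tan^2\theta$ and $T=2\pi\cos\theta$. The speed is $2\pi\sin\theta/T=\tan\theta$, in agreement with Refs. [5,6].

### C. Nonlinear stability

*At every allowed energy, the mirror-symmetric dipoles with $i=1$ or $3$ are orbitally stable against arbitrary small displacements of both vortices. Those with $i=2$ are unstable.* This statement includes the stationary dipoles, for which $\beta=0$.

For $i=1$ or $3$ and any $\beta_0\ge0$, consider the conserved function $(\alpha-a_i)^2+(\beta-\beta_0)^2$. Its sublevel sets are compact, because $\alpha+\beta=4/Q$ diverges as the vortices merge. By Sec. IV A, it vanishes only on the two disjoint mirror orbits with $\beta=\beta_0$. Its small sublevel sets therefore lie in arbitrarily small disjoint neighborhoods of these orbits, which proves stability.

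Energy alone would not give this result for the stationary dipole with $i=3$. Nearby antipodal dipoles have higher energy, whereas nearby mirror dipoles have lower energy.

For $i=2$, put $d_1=a_2-a_1$ and $d_3=a_3-a_2$. The components $e_1$, $e_3$, and $b_2$ vanish on the mirror orbit. Their small deviations obey

$$
\dot e_1=d_3(e_2e_3+b_2b_3),\qquad 
\dot e_3=d_1(e_1e_2+b_1b_2),\qquad 
\dot b_2=a_2(e_3b_1-e_1b_3),
\tag{36}
$$

with $e_2$, $b_1$, and $b_3$ evaluated on that orbit. This linear system preserves the constraint $\mathbf e\cdot\mathbf b=0$ and the quadratic form $a_2d_3e_3^2-a_2d_1e_1^2-d_1d_3b_2^2$.

Choose a nonzero solution on which the form vanishes. Then $e_3$ never vanishes, and we may write

$$
e_1=e_3\sqrt{d_3/d_1}\,\cos\chi,\qquad b_2=e_3\sqrt{a_2/d_1}\,\sin\chi .
$$

With $u=\sqrt{d_3}\,b_1$ and $v=\sqrt{a_2}\,e_2$, the constraint becomes $u\cos\chi+v\sin\chi=-\sqrt{d_1}\,b_3$. Equations (10) and (34) give

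$$
W\equiv u^2+v^2=a_2+\beta+d_1b_3^2 .
$$

The constraint thus has two solutions that never meet,

$$
(\cos\chi,\sin\chi)=\frac{-\sqrt{d_1}\,b_3\,(u,v)\pm\sqrt{a_2+\beta}\,(v,-u)}{W}.
$$

Substitute these into Eq. (36) and use $\dot b_3=-a_3e_2b_1$ to obtain

$$
\frac{d}{dt}\ln\frac{|e_3|}{\sqrt W}
=\pm\sqrt{a_2d_1d_3(a_2+\beta)}\;\frac{1+b_3^2}{W}.
\tag{37}
$$

The function $W$ is periodic, and $d_1<a_2+\beta$. The upper sign therefore gives exponential growth at a rate of at least $\sqrt{a_2d_1d_3/(a_2+\beta)}$. The orbit has a Floquet multiplier greater than one and is unstable.

## VI. Surfaces that conserve a chordal distance

We now return to an arbitrary smooth metric (1) and prove the following converse.

*Let $\boldsymbol\xi$ be any smooth immersion of the surface in $\mathbb R^3$, not necessarily preserving lengths or angles. If every sufficiently small dipole conserves $|\boldsymbol\xi_+-\boldsymbol\xi_-|$, then the surface is isometric to $S_A$ for some positive $A$. If $\boldsymbol\xi$ is isometric, its image is a round sphere.*

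Repeated eigenvalues of $A$ are allowed here. Together with Eq. (14), this statement characterizes the family $S_A$.

Related rigidity theorems [22,23] assume that the Laplace Green function has the logarithmic chordal form found on a sphere. Our hypothesis concerns only a conservation law and assumes no form for the interaction.

### A. Consequences of the conservation law

Write $\partial=\partial/\partial z$, $D=\lambda^{-2}\bar\partial$, and $\delta=z_+-z_-$. Products of complex vectors are taken without conjugation. Equation (7) gives $\dot{\bar z}_\pm=2i\lambda_\pm^{-2}(1/\delta\pm\partial\ln\lambda_\pm)$. Any real function $F$ of the two positions therefore obeys

$$
\dot F=-4\operatorname{Im}\left[\frac{(D_++D_-)F}{\delta}+(\partial\ln\lambda_+)D_+F-(\partial\ln\lambda_-)D_-F\right].
\tag{38}
$$

First apply this formula to $\boldsymbol\xi_+-\boldsymbol\xi_-$ and expand for small $\delta$. The combination

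$$
\mathbf p=\partial D\boldsymbol\xi+2(\partial\ln\lambda)D\boldsymbol\xi=\lambda^{-2}\partial\bar\partial\boldsymbol\xi
\tag{39}
$$

is real and drops out, leaving

$$
\dot{\boldsymbol\xi}_+-\dot{\boldsymbol\xi}_-=-4\lambda^2\operatorname{Im}\left[(\bar\delta/\delta)\,D^2\boldsymbol\xi\right]+O(|\delta|).
$$

Conservation of the chordal distance requires

$$
\operatorname{Im}\left[\bar\delta\,\partial\boldsymbol\xi\cdot D^2\boldsymbol\xi+(\bar\delta^2/\delta)\,\bar\partial\boldsymbol\xi\cdot D^2\boldsymbol\xi\right]=0
$$

for every direction of $\delta$. The two terms are different angular harmonics, so both coefficients vanish. Thus

$$
D^2\boldsymbol\xi=\eta\,\boldsymbol\nu,
\tag{40}
$$

where $\boldsymbol\nu$ is the unit normal of the immersion and $\eta$ is a smooth complex function.

Next take $F=|\boldsymbol\xi_+-\boldsymbol\xi_-|^2$ and set $G=(D_++D_-)F$. Multiplying $\dot F=0$ by $|\delta|^2$ shows that $\bar\delta\,G$ equals $\delta$ times a smooth function. Apply $\bar\partial_+^{\,m+1}$ and set $\delta=0$. This gives $\bar\partial_+^{\,m}G=0$ on the diagonal $z_+=z_-$ for all $m\ge0$, and hence $D_+^mG=0$ there.

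The operator $D_++D_-$ is tangent to the diagonal and commutes with $D_+$. All mixed derivatives $D_+^mD_-^{m'}G$ therefore vanish on the diagonal as well. For $m\ge1$ we have $D_+^mD_-^mF=-2D^m\boldsymbol\xi_+\cdot D^m\boldsymbol\xi_-$, so that

$$
D\left(D^m\boldsymbol\xi\cdot D^m\boldsymbol\xi\right)=0 .
\tag{41}
$$

The case $m=2$ gives $\eta D\eta=0$, so $\eta$ is holomorphic. It either vanishes identically or has isolated zeros.

If $\eta\equiv0$, then $D\boldsymbol\xi$ is holomorphic. With $K=-4\lambda^{-2}\partial\bar\partial\ln\lambda$, Eq. (39) gives $\bar\partial\mathbf p=-\frac12K\bar\partial\boldsymbol\xi$. Since $\mathbf p$ is real, $d\mathbf p=-\frac12K\,d\boldsymbol\xi$, and hence $dK\wedge d\boldsymbol\xi=0$. Because $\boldsymbol\xi$ is an immersion, $K$ is constant. The metric is round and belongs to our family.

### B. Determination of the metric

Suppose now that $\eta$ has isolated zeros. Since $D^3\boldsymbol\xi=\eta D\boldsymbol\nu$, Eq. (41) with $m=3$ shows that $D\boldsymbol\nu\cdot D\boldsymbol\nu$ is holomorphic. Differentiating $D\boldsymbol\xi\cdot\boldsymbol\nu=0$ gives $D\boldsymbol\xi\cdot D\boldsymbol\nu=-\eta$, which is also holomorphic. One more derivative yields

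$$
D\boldsymbol\nu\cdot D^2\boldsymbol\nu=0,\qquad D\boldsymbol\xi\cdot D^2\boldsymbol\nu=0 .
\tag{42}
$$

Where the principal curvatures of the immersion differ, $D\boldsymbol\xi$ is not an eigenvector of the shape operator, because its real and imaginary parts are independent. There $D\boldsymbol\xi$ and $D\boldsymbol\nu$ span the complexified tangent plane, so $D^2\boldsymbol\nu$ is parallel to $\boldsymbol\nu$.

On an open set where the principal curvatures coincide, they are locally constant, and Eq. (40) gives the same conclusion. By continuity it holds everywhere. Consequently

$$
\boldsymbol\Omega=\boldsymbol\nu\times D\boldsymbol\nu
\tag{43}
$$

is holomorphic. Under a conformal change of coordinate, each component of $\boldsymbol\Omega$ transforms as a vector field. It is therefore a polynomial in $z$ of degree at most two.

We have $\boldsymbol\Omega\cdot\boldsymbol\nu=0$, $\partial\boldsymbol\nu=\lambda^2\bar{\boldsymbol\Omega}\times\boldsymbol\nu$, and

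$$
\boldsymbol\Omega\times\bar{\boldsymbol\Omega}=D\boldsymbol\nu\times\overline{D\boldsymbol\nu}=i\kappa\boldsymbol\nu ,
\tag{44}
$$

where $\kappa$ is real and is nonzero exactly where the Gauss map $\boldsymbol\nu$ has rank two. The Gauss map of an immersed sphere has degree one. It is therefore onto, and $\kappa\not\equiv0$.

For each constant real vector $\mathbf v$, define $V_{\mathbf v}(z)=\boldsymbol\Omega(z)\cdot\mathbf v$. The identity $\boldsymbol\Omega\cdot\boldsymbol\nu=0$ and its $z$ derivative give

$$
V_{\mathbf v}(z)=0,\qquad V'_{\mathbf v}(z)=-i\lambda^2\kappa\qquad\text{for }\mathbf v=\boldsymbol\nu(z).
\tag{45}
$$

The discriminant $\Delta(\mathbf v)=V_{\mathbf v}'^{\,2}-2V_{\mathbf v}V_{\mathbf v}''$ is a quadratic form in $\mathbf v$. It is independent of $z$ and invariant under Möbius changes of coordinate. Since $\boldsymbol\nu$ is onto, Eq. (45) shows that $\Delta$ is real and nonpositive.

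We claim that $\Delta$ is negative definite. First, $V_{\mathbf v}$ cannot vanish identically for $\mathbf v\neq0$. Otherwise Eq. (44) would make $\boldsymbol\nu$ parallel to $\mathbf v$ on an open set where it has rank two.

Now suppose that $\Delta(\mathbf v)=0$ for some $\mathbf v\neq0$. A Möbius transformation brings $V_{\mathbf v}$ to the form $cz^2$ with $c\ne0$. For all real $\mathbf u$ and $t$,

$$
\Delta(\mathbf u+t\mathbf v)=\Delta(\mathbf u)-4tc\,V_{\mathbf u}(0)\le0,
$$

which forces $\boldsymbol\Omega(0)=0$. Hence $\boldsymbol\Omega=\boldsymbol\Omega_1z+\boldsymbol\Omega_2z^2$, and $\Delta(\mathbf u)=(\boldsymbol\Omega_1\cdot\mathbf u)^2\le0$ makes $\boldsymbol\Omega_1$ purely imaginary.

The identity $(\boldsymbol\Omega_1+z\boldsymbol\Omega_2)\cdot\boldsymbol\nu=0$ then gives $\boldsymbol\Omega_1\cdot\boldsymbol\nu(0)=0$. Its real part is $\operatorname{Re}(z\,\boldsymbol\Omega_2\cdot\boldsymbol\nu)=0$. Dividing by $|z|$ and letting $z\to0$ along every ray gives $\boldsymbol\Omega_2\cdot\boldsymbol\nu(0)=0$. Thus $V_{\boldsymbol\nu(0)}$ vanishes identically, a contradiction. This proves the claim.

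Let $\boldsymbol\epsilon(z)\cdot\boldsymbol\omega$ be the velocity $\dot z$ of the rigid rotation $\dot{\mathbf s}=\boldsymbol\omega\times\mathbf s$. It has discriminant $-\boldsymbol\omega\cdot\boldsymbol\omega$, and the components of $\boldsymbol\epsilon$ form a basis of the quadratic polynomials. We may therefore write $V_{\mathbf v}=\boldsymbol\epsilon\cdot C\mathbf v$, where $C$ is a complex matrix and $C^TC$ is real and positive definite.

It follows that $C=\pm O\,(C^TC)^{1/2}$ with $O\in SO(3,\mathbb C)$. Möbius transformations act on $\boldsymbol\omega$ through the standard isomorphism $PSL(2,\mathbb C)\cong SO(3,\mathbb C)$. We can thus choose the coordinate so that $C$ is real and invertible.

Now $V_{\mathbf v}$ is a rigid rotation with angular velocity $C\mathbf v$. By Eq. (45), the rotation with $\mathbf v=\boldsymbol\nu$ fixes $\mathbf s$ and has angular speed $\lambda^2|\kappa|$. Therefore

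$$
\boldsymbol\nu=\pm\frac{C^{-1}\mathbf s}{|C^{-1}\mathbf s|},\qquad 
\lambda^2|\kappa|=|C\boldsymbol\nu|=\frac1{|C^{-1}\mathbf s|}.
\tag{46}
$$

The real and imaginary parts of $\lambda_0\boldsymbol\epsilon$ are orthonormal and perpendicular to $\mathbf s$. Substituting $\boldsymbol\Omega=C^T\boldsymbol\epsilon$ into Eq. (44) gives

$$
|\kappa|=\frac{2\,|\det C|\,|C^{-1}\mathbf s|}{\lambda_0^2}.
\tag{47}
$$

Equations (46) and (47) combine to give

$$
w=\frac{\lambda_0^2}{\lambda^2}=2\,|\det C|\,|C^{-1}\mathbf s|^2 .
\tag{48}
$$

This is a positive quadratic form in $\mathbf s$, which proves the first assertion.

### C. The physical chordal distance

Suppose finally that $\boldsymbol\xi$ is the physical position $\mathbf r$. The coordinate $z$ is then conformal for the immersion, so $D\boldsymbol\xi\cdot D\boldsymbol\xi=0$.

If $\eta\equiv0$, the second fundamental form is everywhere proportional to the metric, and the surface is a round sphere. Otherwise, the Cayley–Hamilton identity for the shape operator gives

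$$
D\boldsymbol\nu\cdot D\boldsymbol\nu=2H\eta ,
\tag{49}
$$

where $H$ is the mean curvature. Both $D\boldsymbol\nu\cdot D\boldsymbol\nu$ and $\eta$ are holomorphic, so the real function $H$ is constant. Hopf's theorem [24] states that an immersed sphere of constant mean curvature in $\mathbb R^3$ is round. This proves the second assertion.

The conjecture of Ref. [6] follows. Suppose that the dipole energy depends only on the physical chordal distance. Along a geodesic leaving one vortex, both $\sqrt Q$ and that distance grow with unit initial slope. The dependence is therefore strictly monotonic for small dipoles, and conservation of energy implies conservation of the chordal distance. The surface must be a sphere, whether or not axial symmetry is assumed.

## VII. Conclusions

Axial symmetry is not necessary for a vortex dipole to be integrable. On the surfaces $S_A$, the quantity $I$ takes the place of the angular momentum used in Ref. [6]. It leads to the solution (31)–(32) and settles the nonlinear stability of all stationary and mirror-symmetric dipoles. These surfaces supply integrable examples of the kind sought in Refs. [7,8]. They are also the only smooth compact surfaces without holes on which a dipole conserves the chordal distance of some immersion in $\mathbb R^3$.

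The analysis is intrinsic and uses the point-vortex model for a uniform film. The convex shapes exist by the embedding theorem, but we have not found their Cartesian equations. Equation (6) shows that they are close to ellipsoids; it does not imply integrability on an ellipsoid itself. They do provide a solvable starting point for perturbation theory on weakly triaxial shells, with the entire first-order deformation already included.

Section VI classifies only conserved quantities of chordal form. We have not determined whether other surfaces without continuous symmetry admit a second conserved quantity of a different form.
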